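\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Colonel Blotto with an arbitrary monotone objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the continuous two-player Colonel Blotto game, with ties decided by fair coins, has a value for all budgets and every monotone objective. If the game is symmetric then optimal strategies exist; this includes weighted majority rule with arbitrary weights. We also prove a dichotomy for symmetric games. Either it is optimal to put everything on one field, or the effect of fields decided by a margin below $t$ is bounded by a power of $t$ under every optimal strategy. In the second case a budget advantage of $\delta$ is worth at most a power of $\delta$, and $\eps$-optimal strategies can be read off from a matrix game of size polynomial in $1/\eps$.
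\end{abstract}

\section{Introduction}

\subsection{Colonel Blotto}

In the Colonel Blotto game, two players simultaneously divide their budgets among $k\ge2$ fields. Each field goes to the player who spent more on it, and each tied field is decided by its own fair coin. Player~2 then pays player~1 an amount that depends on who took which fields. For instance, the players may be candidates and the fields states, with the election going to whoever collects more electoral votes.

Formally, players 1 and 2 have budgets $a\ge b>0$ and choose $x\in\Delta_a$ and $y\in\Delta_b$, where
\[
\Delta_a:=\{x\in[0,\infty)^k: x_1+\dots+x_k=a\}.
\]
The \emph{objective} is a function $f:\{-1,1\}^k\to[-1,1]$ that is nondecreasing in each coordinate; an entry $+1$ means that player~1 took that field. For $\sigma\in\{-1,1\}^k$, let $K_\sigma(x,y)$ be the value of $f$ at the vector whose $i$th entry is $\sgn(x_i-y_i)$ if $x_i\ne y_i$, and $\sigma_i$ otherwise. The payoff to player~1 is
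\[
K(x,y):=2^{-k}\sum_\sigma K_\sigma(x,y),
\]
a nondecreasing function of $x-y$. Mixed strategies are Borel probability measures, and functions of $(x,y)$ are extended to them by integration. The game \emph{has a value} if
\[
\underline v:=\sup_\mu\inf_y K(\mu,y)
\qquad\text{and}\qquad
\overline v:=\inf_\nu\sup_x K(x,\nu)
\]
are equal. A strategy that guarantees the value is \emph{optimal}.

The game is \emph{symmetric} if $a=b$ and $f(-s)=-f(s)$; we then take $a=1$. The main example is \emph{weighted majority}, $f(s)=\sgn(\sum_i w_is_i)$ with weights $w_i\ge0$. Objectives that are not odd include supermajority rules and the attack and defense of a network.

\subsection{The existence problem}

Since $K$ jumps at ties, the usual minimax theorems do not apply to it. The difficulty is real: Sion and Wolfe~\cite{SW} showed that a two-field Blotto game can have no value if one player is given a head start on one field. For additive objectives, existence has often been proved by exhibiting a solution, as by Gross and Wagner~\cite{GW} and by Roberson~\cite{Rob}, who awards ties to the stronger player. The majority objective goes back to Borel~\cite{Bor}, but we know of no explicit solution even for five equal fields and equal budgets.

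General existence theorems become available if the treatment of ties is made part of the solution~\cite{SZ,DJ}. The work closest to ours is that of Barelli, Govindan and Wilson~\cite{BGW}. For simple majority they prove that there is an equilibrium with zero probability of ties. For weighted majority they obtain equilibria by designing suitable tie-breaking rules. Their invariance theorem carries the value and approximate equilibria over to other rules, but does not carry over exact equilibria. To our knowledge it has remained open whether every symmetric weighted majority game has optimal strategies under ordinary coin tossing, and whether a general monotone objective gives a game with a value.

We answer both questions affirmatively, with no assumption on $f$ beyond monotonicity. Every Blotto game as defined above has a value, the player with the strictly smaller budget has an optimal strategy, and every symmetric game has an optimal strategy. We also obtain quantitative information about optimal play in symmetric games.

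\subsection{Undercutting}

Suppose a player is known to split the budget evenly among three fields. The opponent can take a little from one field, spread it over the other two, and win two fields out of three. The same move is useful against any allocation.

Write $\one=(1,\dots,1)$, let $e_i$ be the $i$th unit vector, and put $\sigma^i:=\one-2e_i$. Let $S(x):=\{i:x_i>0\}$. To \emph{undercut} $x$ by a small amount $t>0$ is to choose a \emph{donor} $I$ uniformly from $S(x)$ and play $x+t(\one-ke_I)$. For fixed $y$ and small enough $t$, this wins every tied field other than $I$, loses $I$ if it was tied, and changes nothing else. The expected payoffs when player~1 or player~2 undercuts are therefore
\[
U(x,y):=\frac1{|S(x)|}\sum_{i\in S(x)}K_{\sigma^i}(x,y),
\qquad
U'(x,y):=\frac1{|S(y)|}\sum_{j\in S(y)}K_{-\sigma^j}(x,y).
\]
An undercut may sacrifice a tie, and the objective may require winning all the ties at once. Even so, undercutting is at least as good as trusting the coins.

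\begin{lemma}\label{L:coins}
If $x_i>y_i$ for some $i$, then $U(x,y)\ge K(x,y)$. If $y_i>x_i$ for some $i$, then $U'(x,y)\le K(x,y)$.
\end{lemma}

\begin{proof}
We prove the first assertion; the second follows by exchanging the players. Let $S=S(x)$ and $T=\{i\in S:x_i=y_i\}$, and put $s=|S|$ and $m=|T|$. The hypothesis gives $s\ge m+1$.

Let $\sigma$ be uniform on $\{-1,1\}^k$, and let $E$ be the event that $\sigma_i=-1$ for some $i\in T$. Then
\[
\Pr[E]=1-2^{-m}\ge\frac m{m+1}\ge\frac ms.
\]
Thin $E$ by an independent coin to get an event $E'\subseteq E$ of probability $m/s$. On $E'$ choose $I$ uniformly from $\{i\in T:\sigma_i=-1\}$, and off $E'$ choose $I$ uniformly from $S\setminus T$. By symmetry within $T$, the donor $I$ is uniform on $S$. On every tied field the entry of $\sigma^I$ is at least that of $\sigma$. Hence $K_{\sigma^I}(x,y)\ge K_\sigma(x,y)$, and we take expectations.
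\end{proof}

This undercut is the one used by Fill and Wilson~\cite{FW} for the game Knock 'em Down. The device, used in Section~\ref{S:properties}, of testing a strategy against its own undercuts on a geometric sequence of scales is also theirs. Their estimate rests on a smoothness property of their game, which we replace by a count of exceptional scales. Replacing a pure strategy by a nearby mixture in order to avoid discontinuities is a familiar step in existence proofs; see \cite{DM,Sim,Dug,BGW}.

\subsection{Guide to the remaining sections}

Section~\ref{S:existence} proves the existence theorems and gives two examples in which a player has no optimal strategy. Section~\ref{S:properties} bounds the effect of near ties under optimal play in a symmetric game, and deduces that a small budget advantage is worth little. Section~\ref{S:finite} relates the continuous game to games with finitely many troops. Section~\ref{S:open} lists some open problems.

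\section{Existence of a value and of optimal strategies}\label{S:existence}

The main results of this section are Theorems~\ref{T:value} and~\ref{T:symmetric}. We use the following case of Fan's minimax theorem~\cite{Fan}. Let $M$ be a convex set and $C$ a compact convex subset of a Hausdorff topological vector space. If $F:M\times C\to\R$ is affine in each variable and continuous in the second, then $\sup_M\min_C F=\min_C\sup_M F$.

Call a mixed strategy \emph{diffuse} if its $k$ marginals have no atoms. If $\lambda$ is diffuse, then for each $y$ a tie has $\lambda$-probability zero. So $K(\lambda,\cdot)$ is continuous, by dominated convergence.

Given $x$, let $\lambda_{x,\eps}$ undercut $x$ by an amount uniform on $(0,\eps)$. For small $\eps$ this is a diffuse strategy, and dominated convergence gives
\begin{equation}\label{E:limit}
\lim_{\eps\downarrow0}K(\lambda_{x,\eps},\nu)=U(x,\nu)
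\qquad\text{for every strategy }\nu.
\end{equation}

\begin{lemma}\label{L:minimax}
There are strategies $\mu^*$ and $\nu^*$ for players 1 and 2 such that
\[
U(x,\nu^*)\le\underline v\quad\text{for all }x\in\Delta_a,
\qquad
U'(\mu^*,y)\ge\overline v\quad\text{for all }y\in\Delta_b.
\]
\end{lemma}

\begin{proof}
Apply the minimax theorem with $M$ the diffuse strategies of player~1, and $C$ all strategies of player~2 in the weak topology. It yields $\nu^*$ with
\[
\sup_{\lambda\in M}K(\lambda,\nu^*)=\sup_{\lambda\in M}\min_yK(\lambda,y)\le\underline v.
\]
Now use \eqref{E:limit}. The same argument with the players exchanged gives $\mu^*$.
\end{proof}

\begin{theorem}\label{T:value}
For all budgets $a\ge b>0$ and every nondecreasing objective, the game has a value. If $a>b$, then player~2 has an optimal strategy.
\end{theorem}

\begin{proof}
The inequality $\underline v\le\overline v$ always holds, so we need the reverse.

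Suppose first that $a>b$. Every pair $(x,y)$ then has $x_i>y_i$ for some $i$. Lemmas~\ref{L:coins} and~\ref{L:minimax} give $K(x,\nu^*)\le U(x,\nu^*)\le\underline v$ for all $x$. So the value exists and $\nu^*$ is optimal.

Suppose next that $a=b$, and rescale so that $a=1$. We claim that
\begin{equation}\label{E:compare}
U'(x,y)\le U(x,y)\qquad\text{unless $x=y=e_i$ for some $i$.}
\end{equation}
If $x\ne y$, both parts of Lemma~\ref{L:coins} apply. If $x=y$ and $|S(x)|\ge2$, take a permutation $\pi$ of $S(x)$ without fixed points. Since $-\sigma^j\le\sigma^i$ whenever $i\ne j$, we have $f(-\sigma^{\pi(i)})\le f(\sigma^i)$. Averaging over $i\in S(x)$ gives \eqref{E:compare}.

Put $A_i:=f(-\sigma^i)=U'(e_i,e_i)$ and $B_i:=f(\sigma^i)=U(e_i,e_i)$. If $A_i\le B_i$ for every $i$, then $U'\le U$ everywhere, and
\[
\overline v\le U'(\mu^*,\nu^*)\le U(\mu^*,\nu^*)\le\underline v.
\]

Suppose finally that, say, $A_1>B_1$. For $j\ne1$ we have $A_j\le B_1<A_1\le B_j$, so $(e_1,e_1)$ is the only pair at which $U'>U$. By monotonicity,
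\begin{equation}\label{E:vertex}
K(e_1,y)\ge A_1\quad(y\ne e_1),
\qquad
K(x,e_1)\le B_1\quad(x\ne e_1).
\end{equation}
Let $c:=K(e_1,e_1)$. If $B_1<c<A_1$, then $(e_1,e_1)$ is a saddle point.

If $c\ge A_1$, then \eqref{E:vertex} shows that $e_1$ guarantees $A_1$, so $A_1\le\underline v$. Against $e_1$, any small undercut of any $y$ loses field~1 and wins all the others. Thus $U'(e_1,\nu^*)=A_1\le\underline v$. For $x\ne e_1$ we have $U'(x,\nu^*)\le U(x,\nu^*)\le\underline v$. Integrating against $\mu^*$ gives $\overline v\le U'(\mu^*,\nu^*)\le\underline v$. The case $c\le B_1$ is the same with the players exchanged.
\end{proof}

In a symmetric game $K(y,x)=-K(x,y)$, so the value is $0$ and the two players have the same optimal strategies. Define
\[
\kappa:=\min_i f(\sigma^i),
\]
the least payoff from winning all fields but one. For weighted majority, $\kappa=1$ whenever each field has less than half of the total weight.

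\begin{theorem}\label{T:symmetric}
Every symmetric game has an optimal strategy. If $\kappa\le0$, then some $e_i$ is optimal. If $\kappa>0$, then every $\nu$ satisfying $K(\lambda,\nu)\le0$ for all diffuse $\lambda$ is optimal.
\end{theorem}

\begin{proof}
If $f(\sigma^i)\le0$, then $K(x,e_i)\le f(\sigma^i)\le0$ for $x\ne e_i$, and $K(e_i,e_i)=0$. So $e_i$ is optimal.

If $\kappa>0$, then $U(x,x)\ge\kappa>0=K(x,x)$. Together with Lemma~\ref{L:coins}, this gives $K\le U$ everywhere. Hence the strategy $\nu^*$ of Lemma~\ref{L:minimax} is optimal, and the last assertion follows from \eqref{E:limit}.
\end{proof}

\begin{remark}\label{R:sharp}
In the remaining cases optimal strategies need not exist. In both examples below, $f=1$ when player~1 wins and $f=-1$ otherwise, and $t$ is uniform on $\{4^{-1},\dots,4^{-m}\}$.

(a) \emph{Equal budgets, $f$ not odd.} Let $k=3$ and $a=b=1$. Player~1 wins by taking field~1 and at least one other field. Against $(1-2t,t,t)$, an allocation $x$ can win only if $t\le1-x_1\le2t$, which has probability at most $1/m$. So the value is $-1$.

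However, $y=e_1$ loses to $x=e_1$ with positive probability, and every other $y$ loses outright to some rational $x$. There are only countably many rational allocations, so every mixed strategy loses to one of them with positive probability. Player~2 has no optimal strategy.

(b) \emph{The stronger player.} Let $k=4$, $a=2$ and $b=1$. Player~1 wins by taking field~4 together with either field~1 or both of fields 2 and~3. Against $(1-3t,t,t,1+t)$, an allocation $y$ can win only if $t\le1-y_1\le3t$. So the value is $1$.

If $x_4\le1$, then $x$ loses to $e_4$ with positive probability. If $x_4>1$, then $x_1+x_2<1$, so $x$ loses to some rational $y$. As in (a), player~1 has no optimal strategy.
\end{remark}

\section{Properties of optimal strategies}\label{S:properties}

From now on $f$ is odd and $\kappa>0$. This forces $k\ge3$, since $\sigma^1=-\sigma^2$ when $k=2$. The main results of this section, Theorems~\ref{T:ties} and~\ref{T:budget}, both follow from Lemma~\ref{L:decay}. We use the constants
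\begin{equation}\label{E:constants}
r:=2k,\qquad L:=\lceil12k^3/\kappa\rceil+1,\qquad
\gamma:=\frac{\log2}{L\log r}.
\end{equation}

For $x,y\in\Delta_1$ and $t\ge0$, let $J_t:=\{i:|x_i-y_i|\le t\}$. Let $h_t(\sigma)$ be the payoff to $x$ when the fields in $J_t$ are awarded according to $\sigma$ and the others go to the higher spender. The \emph{stake at scale $t$} is
\[
W_t(x,y):=\tfrac12\bigl(h_t(\one)-h_t(-\one)\bigr)\in[0,1].
\]
It is nondecreasing in $t$. When $f$ takes only the values $\pm1$, it is the indicator that the fields with margin at most $t$ could swing the result. By monotonicity,
\begin{equation}\label{E:sandwich}
h_t(-\one)\le K(x',y')\le h_t(\one)
\qquad\text{if }\|(x'-y')-(x-y)\|_\infty\le t.
\end{equation}

We now need undercuts of a definite size, so a donor must hold enough to pay for one. Fix $0<t\le r^{-2}$ and $0\le\delta\le t$. The set $S_t(x):=\{i:x_i\ge rt\}$ is nonempty, because $rt\le1/k$. Let
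\[
x^*:=x+2t(\one-ke_I)\in\Delta_1,
\qquad I\text{ uniform on }S_t(x),
\]
and define $y^*$ likewise. Averaging over the donors, set
\[
\psi_t(x,y):=\E K\bigl(x^*,(1+\delta)y\bigr)-\E K\bigl((1+\delta)x,y^*\bigr).
\]
This is the sum of the payoffs that each allocation earns when it undercuts and the other receives extra budget. In both terms, each coordinate of $x-y$ is shifted by at most $2(k-1)t+\delta<rt$. So \eqref{E:sandwich} gives
\begin{equation}\label{E:crude}
\psi_t\ge-2W_{rt}.
\end{equation}

Call the scale $t$ \emph{clean} for $(x,y)$ if none of the $3k$ numbers $x_i$, $y_i$, $|x_i-y_i|$ lies in $[t,rt)$. Call $(x,y)$ \emph{aligned} if $S_t(x)$ and $S_t(y)$ are the same two-element set.

\begin{lemma}\label{L:clean}
If $(x,y)$ is aligned, then $W_{r^2t}\ge\kappa$. If $t$ is clean for $(x,y)$, then
\begin{enumerate}
\item[(i)] $\psi_t\ge0$;
\item[(ii)] $\psi_t\ge(\kappa/k)W_t$, unless $|S_t(x)|=|S_t(y)|=2$;
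\item[(iii)] $\psi_t\ge2\kappa$ if $(x,y)$ is aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=x-y$, $S=S_t(x)$ and $S'=S_t(y)$. The coordinates of $D$ sum to zero.

Suppose $S=S'=\{i,j\}$. Every other coordinate of $D$ is less than $rt$ in absolute value, so $|D_i+D_j|<r^2t$. Thus at most one coordinate of $D$ is below $-r^2t$, and at most one is above $r^2t$. Hence $h_{r^2t}(\one)\ge\kappa$ and $h_{r^2t}(-\one)\le-\kappa$, which proves the first assertion.

Now let $t$ be clean, and write $J=J_t$ and $h=h_t$. Outside $J$ we have $|D_i|\ge rt$, so the shifts do not change the winner. Inside $J$ we have $|D_i|<t$. Since $\delta\le t$, the undercutting side wins such a field unless it is the donor, in which case it loses. Therefore
\begin{equation}\label{E:psi}
\psi_t=\frac1{|S|}\sum_{i\in S}h(\sigma^i)-\frac1{|S'|}\sum_{j\in S'}h(-\sigma^j).
\end{equation}
If $J$ contains every field, then $h=f$ and $\psi_t\ge2\kappa$, so (i)--(iii) hold. Assume from here on that $J$ does not contain every field.

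We claim that $S\not\subseteq J$. Otherwise $D_i<t$ for $i\in S$, while $D_i\le x_i<t$ for $i\notin S$. Since the coordinates sum to zero, $|D_i|<(k-1)t$ for all $i$. Cleanness would then put every field in $J$. In the same way, $S'\not\subseteq J$.

For $c$ strictly between $h(-\one)$ and $h(\one)$, put
\[
V_c:=\{i\in S:h(\sigma^i)\le c\},
\qquad
P_c:=\{j\in S':h(-\sigma^j)>c\}.
\]
Both sets lie in $J$, because $h$ ignores the coordinates outside $J$. Integrating over level sets turns \eqref{E:psi} into
\[
\psi_t=\int_{h(-\one)}^{h(\one)}
\Bigl(1-\frac{|V_c|}{|S|}-\frac{|P_c|}{|S'|}\Bigr)\,dc.
\]
If $V_c$ or $P_c$ is empty, the integrand is at least $1/k$, since $V_c\ne S$ and $P_c\ne S'$.

Otherwise take any $i\in V_c$ and $j\in P_c$. If $i\ne j$, then $-\sigma^j\le\sigma^i$, which contradicts $h(-\sigma^j)>c\ge h(\sigma^i)$. So $V_c=P_c$ is a single field of $J$, and $|S|,|S'|\ge2$. The integrand is $1-1/|S|-1/|S'|\ge0$. It is at least $1/6\ge1/(2k)$ unless $|S|=|S'|=2$. The interval of integration has length $2W_t$, and $\kappa\le1$, so (i) and (ii) follow.

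For (iii), let $S=S'=\{i,j\}$. All other fields are in $J$, so $|D_i+D_j|<(k-2)t$. If one of $i,j$ were in $J$, then by cleanness both would be, contrary to assumption. So neither is in $J$, and $D_i$ and $D_j$ have opposite signs. Then \eqref{E:psi} gives $\psi_t=h(\one)-h(-\one)\ge2\kappa$.
\end{proof}

\begin{lemma}\label{L:decay}
Let $0\le\delta\le1$, and let $X,Y$ be independent with a common law on $\Delta_1$. Suppose that
\begin{equation}\label{E:hyp}
\E K\bigl((1+\delta)X,y\bigr)\ge0\qquad\text{for all }y\in\Delta_1.
\end{equation}
Then $\E W_t(X,Y)\le4t^\gamma$ for every $t\in(0,1]$ with $t\ge\delta$.
\end{lemma}

\begin{proof}
Put $t_j:=r^{-j}$ and $p_j:=\E W_{t_j}(X,Y)$. The sequence $(p_j)$ is nonincreasing and $p_0\le1$. For $j\ge2$ with $t_j\ge\delta$, define
\[
g_j:=\E[\psi_{t_j};\ t_j\text{ clean}],
\qquad
\beta_j:=\E[W_{t_{j-2}};\ t_j\text{ not clean}].
\]
By \eqref{E:hyp} and the antisymmetry of $K$, we have $\E\psi_{t_j}(X,Y)\le0$. With \eqref{E:crude}, this gives
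\begin{equation}\label{E:gain}
g_j\le2\beta_j.
\end{equation}

We first bound the probability of the exception in Lemma~\ref{L:clean}(ii). Split according to whether $t_j$ is clean. Lemma~\ref{L:clean} and \eqref{E:gain} give
\[
\Pr[\text{aligned at scale }t_j]\le\frac{g_j}{2\kappa}+\frac{\beta_j}\kappa\le\frac{2\beta_j}\kappa.
\]
For each two-element set $Q$ of fields, let $q_Q:=\Pr[S_{t_j}(X)=Q]$. By independence, the probability of alignment is $\sum_Qq_Q^2$. The Cauchy--Schwarz inequality yields
\[
\Pr\bigl[|S_{t_j}(X)|=|S_{t_j}(Y)|=2\bigr]
=\Bigl(\sum_Qq_Q\Bigr)^2
\le\binom k2\sum_Qq_Q^2
\le\frac{k(k-1)}\kappa\beta_j.
\]
Now split $p_j$ among the pairs for which $t_j$ is not clean, those covered by Lemma~\ref{L:clean}(ii), and the exceptions. This gives
\begin{equation}\label{E:onescale}
p_j\le\beta_j+\frac k\kappa g_j+\frac{k(k-1)}\kappa\beta_j
\le\frac{2k^2}\kappa\beta_j.
\end{equation}

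The intervals $[t_j,rt_j)$ are disjoint. So for each pair $(x,y)$, at most $3k$ of the scales $t_j$ fail to be clean. Let $m\ge0$ satisfy $t_{m+L}\ge\delta$. For $j\ge m+2$ we have $W_{t_{j-2}}\le W_{t_m}$, whence $\sum_{j=m+2}^{m+L}\beta_j\le3kp_m$. Summing \eqref{E:onescale},
\[
(L-1)\,p_{m+L}\le\sum_{j=m+2}^{m+L}p_j\le\frac{6k^3}\kappa\,p_m.
\]
By the choice of $L$, we get $p_{m+L}\le p_m/2$. Hence $p_j\le2^{-\lfloor j/L\rfloor}\le2t_j^\gamma$ whenever $t_j\ge\delta$.

Finally, given $t$, choose $j\ge0$ with $t_{j+1}<t\le t_j$. Then $\E W_t\le p_j\le2(rt)^\gamma\le4t^\gamma$.
\end{proof}

\begin{theorem}\label{T:ties}
In a symmetric game with $\kappa>0$, let $X,Y$ be independent draws from any optimal strategy. Then for $0<t\le1$,
\[
\E W_t(X,Y)\le4t^\gamma
\qquad\text{and}\qquad
\Pr\bigl[\|X-Y\|_\infty\le t\bigr]\le\frac4\kappa\,t^\gamma.
\]
\end{theorem}

\begin{proof}
The first bound is Lemma~\ref{L:decay} with $\delta=0$. If $\|x-y\|_\infty\le t$, then $W_t(x,y)=f(\one)\ge\kappa$, which gives the second.
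\end{proof}

\begin{corollary}
In every equilibrium of a symmetric game with $\kappa>0$, the payoff almost surely does not depend on how tied fields are awarded. Optimal strategies have no atoms, and their supports have Hausdorff dimension at least $\gamma$.
\end{corollary}

\begin{proof}
If $\mu$ and $\nu$ are optimal, then so is $\rho=(\mu+\nu)/2$, and $\mu\times\nu\le4\,\rho\times\rho$. Apply Theorem~\ref{T:ties} to $\rho$ and let $t\downarrow0$. This shows that $W_0=0$ almost surely under $\mu\times\nu$.

The second bound of the theorem excludes atoms, and gives $\E\|X-Y\|^{-s}<\infty$ for $0<s<\gamma$. A set carrying a probability measure of finite $s$-energy has Hausdorff dimension at least $s$ \cite[Chapter~8]{Mat}.
\end{proof}

Write $v(a,b)$ for the value with budgets $a$ and $b$.

\begin{theorem}\label{T:budget}
If $f$ is odd and $\kappa>0$, then $v(1+\delta,1)\le8\delta^\gamma$ for $0<\delta\le1$.
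\end{theorem}

\begin{proof}
Suppose some strategy of player~1 guarantees $w>0$. Write a draw from it as $(1+\delta)X$ with $X\in\Delta_1$, so that \eqref{E:hyp} holds. Let player~2 play an independent copy $Y$ of $X$. Since $\E K(X,Y)=0$, the bound \eqref{E:sandwich} and Lemma~\ref{L:decay} give
\[
w\le\E\bigl[K((1+\delta)X,Y)-K(X,Y)\bigr]\le2\,\E W_\delta(X,Y)\le8\delta^\gamma.
\qedhere
\]
\end{proof}

Some assumption on $\kappa$ is needed here. If one field carries more than half of the weight under weighted majority, then any budget advantage wins outright.

\section{Games with finitely many troops}\label{S:finite}

We continue to assume that $f$ is odd and $\kappa>0$. Let $\Gamma(m,n)$ be the matrix game in which the players have $m$ and $n$ indivisible troops, each of size $1/n$. We show that these games produce optimal strategies for the continuous game in the limit, and nearly optimal ones at a polynomial rate.

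\begin{theorem}
For each $n$, let $\nu_n$ be optimal in $\Gamma(n,n)$. Every weak limit point of $(\nu_n)$ is optimal in the continuous symmetric game.
\end{theorem}

\begin{proof}
Pass to a subsequence with $\nu_n\to\nu$ weakly. Let $\lambda$ be diffuse, and let $\lambda_n$ be its image under rounding to a nearest allocation of $n$ troops. Then $\lambda_n\times\nu_n\to\lambda\times\nu$ weakly, and $K$ is continuous almost everywhere for the limit measure. Hence $K(\lambda,\nu)=\lim K(\lambda_n,\nu_n)\le0$, and Theorem~\ref{T:symmetric} applies.
\end{proof}

To obtain a rate, we give the opponent $k$ extra troops. The resulting strategy does well even if it loses every tie, that is, for the payoff $K_{\one}$.

\begin{theorem}\label{T:rate}
Let $n\ge2k$, and let $\nu_n$ be optimal for player~2 in $\Gamma(n+k,n)$. Then
\[
K_{\one}(x,\nu_n)\le8(2k/n)^\gamma\qquad\text{for every }x\in\Delta_1.
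\]
\end{theorem}

\begin{proof}
Put $\delta=2k/n$. By Theorem~\ref{T:value}, player~2 has an optimal strategy $\nu$ for the budgets $(1+\delta,1)$. Round each $y\in\Delta_1$ to an allocation $\hat y$ of $n$ troops with $\hat y\ge y-\one/n$. If $z$ is an allocation of $n+k$ troops, then $z+\one/n\in\Delta_{1+\delta}$, and $K(z,\hat y)\le K(z+\one/n,y)$. So the rounded version of $\nu$ holds player~1 to $v(1+\delta,1)$ in $\Gamma(n+k,n)$. By Theorem~\ref{T:budget}, that game has value at most $8\delta^\gamma$.

Given $x\in\Delta_1$, choose an allocation $z$ of $n+k$ troops with at least $\lfloor nx_i\rfloor+1$ troops on each field $i$. Then $z_i>x_i$ for all $i$, so $K_{\one}(x,y)\le K(z,y)$ for every $y$. Integrate against $\nu_n$.
\end{proof}

\begin{corollary}
Fix an odd objective with rational values and $\kappa>0$. In time polynomial in $1/\eps$, one can compute a finitely supported strategy that guarantees at least $-\eps$ in the continuous symmetric game, however tied fields are awarded.
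\end{corollary}

\begin{proof}
For $0<\eps\le1$, take $n$ of order $k(8/\eps)^{1/\gamma}$ with $8(2k/n)^\gamma\le\eps$. The game $\Gamma(n+k,n)$ has at most $(n+k+1)^{k-1}$ rows and columns. Solve it by linear programming and apply Theorem~\ref{T:rate}.
\end{proof}

\section{Open problems}\label{S:open}

The exponent $\gamma$ in \eqref{E:constants} is of order $\kappa/(k^3\log k)$, and we have not tried to optimize it. We do not know whether Theorems~\ref{T:ties} and~\ref{T:budget} hold with exponent $1$ and a constant depending on $f$. Nor do we know whether every weighted majority game with $\kappa>0$ has a strategy that guarantees exactly $0$ while losing all ties. Finally, our existence proof uses the fact that both players face the same prices. It would be interesting to know whether a value always exists when the cost of a unit of force depends on both the player and the field.

\begin{thebibliography}{BGW14}

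\bibitem[BGW14]{BGW}
P.~Barelli, S.~Govindan and R.~Wilson.
Competition for a majority.
\emph{Econometrica}, 82(1):271--314, 2014.

\bibitem[Bor21]{Bor}
\'E.~Borel.
La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique.
\emph{C. R. Acad. Sci. Paris}, 173:1304--1308, 1921.

\bibitem[DM86]{DM}
P.~Dasgupta and E.~Maskin.
The existence of equilibrium in discontinuous economic games, I: Theory.
\emph{Rev. Econom. Stud.}, 53(1):1--26, 1986.

\bibitem[Dug07]{Dug}
J.~Duggan.
Equilibrium existence for zero-sum games and spatial models of elections.
\emph{Games Econom. Behav.}, 60(1):52--74, 2007.

\bibitem[DJ05]{DJ}
J.~Duggan and M.~O. Jackson.
Mixed strategy equilibrium and deep covering in multidimensional electoral competition.
Working paper, 2005.

\bibitem[Fan53]{Fan}
K.~Fan.
Minimax theorems.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 39:42--47, 1953.

\bibitem[FW08]{FW}
J.~A. Fill and D.~B. Wilson.
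Two-player Knock 'em Down.
\emph{Electron. J. Probab.}, 13:198--212, 2008.

\bibitem[GW50]{GW}
O.~Gross and R.~Wagner.
A continuous Colonel Blotto game.
RAND Research Memorandum RM-408, 1950.

\bibitem[Mat95]{Mat}
P.~Mattila.
\emph{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge University Press, 1995.

\bibitem[Rob06]{Rob}
B.~Roberson.
The Colonel Blotto game.
\emph{Econom. Theory}, 29(1):1--24, 2006.

\bibitem[Sim87]{Sim}
L.~K. Simon.
Games with discontinuous payoffs.
\emph{Rev. Econom. Stud.}, 54(4):569--597, 1987.

\bibitem[SZ90]{SZ}
L.~K. Simon and W.~R. Zame.
Discontinuous games and endogenous sharing rules.
\emph{Econometrica}, 58(4):861--872, 1990.

\bibitem[SW57]{SW}
M.~Sion and P.~Wolfe.
On a game without a value.
In \emph{Contributions to the Theory of Games, vol.~3}, pages 299--306. Princeton University Press, 1957.

\end{thebibliography}

\end{document}
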